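\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Existence and stability of traffic jams in the optimal velocity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In simulations of the optimal velocity car-following model, an unstable uniform flow on a circuit develops into a single jam whose amplitude and speed do not depend on the density. Rigorous constructions of this state have required an optimal velocity function close to a step function, and they have left its stability open. We prove that the jam exists and is orbitally asymptotically stable on every sufficiently long circuit. The result holds for all analytic symmetric sigmoid functions, including the standard hyperbolic tangent, and for every relaxation time above the critical one. It covers an interval of densities strictly larger than the one on which the uniform flow is unstable. We also justify the amplitude law that Komatsu and Sasa derived formally near the critical point.
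\end{abstract}

\section{Introduction}

A stream of identical vehicles can break up into a jam without any bottleneck. The standard microscopic description of this phenomenon is the optimal velocity (OV) model of Bando et al.\ \cite{Bando},
\begin{equation}\label{OV}
\tau\ddot x_n+\dot x_n=V(x_{n+1}-x_n),\qquad x_{n+N}=x_n+L .
\end{equation}
Here $x_n$ is the position of the $n$-th of $N$ vehicles on a circuit of length $L$, and $\tau>0$ is the relaxation time. The usual OV function is
\begin{equation}\label{tanh}
V(u)=V_0\tanh(k_0(u-u_c))+V_1,\qquad V_0,k_0>0 .
\end{equation}
The uniform flow is asymptotically stable if $2\tau V'(L/N)\le1$, and it is unstable for large $N$ otherwise. In the unstable case, simulations settle into a wave made of one congested and one free region. The headways in these regions do not depend on $L/N$ \cite{Bando,Helbing}.

Only parts of this picture have been established. Explicit waves are known for piecewise constant and piecewise linear $V$ \cite{SY,NIIB}. Komatsu and Sasa \cite{KS} formally reduced \eqref{OV} near its critical point to a perturbed modified KdV equation and identified the selected kink. Gasser, Sirito and Werner \cite{GSW} analyzed the Hopf bifurcations of the uniform flow and followed the branches numerically. Ikeda, Kan and Ogawa \cite{IKO} noted that strong restrictions are usually needed to obtain the congested state in microscopic models. They studied macroscopic versions of \eqref{OV} instead, and classified the orbits of the profile equation with one coefficient treated as a free parameter. The closest result to ours is due to Ikeda and Miyaji \cite{IM}. They constructed heteroclinic, homoclinic and long periodic waves of \eqref{OV} when $V$, not necessarily symmetric, is sufficiently close to a step function. Their theorems do not concern stability. To our knowledge, the stability of the fully developed jam has not been proved for \eqref{tanh} at any value of $\tau$.

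We prove both existence and stability in the whole supercritical range of $\tau$. The following assumptions, which hold for \eqref{tanh}, are in force throughout.
\begin{itemize}
\item[(A1)] $V$ is bounded and real analytic on $\R$, and $V'>0$.
\item[(A2)] For some $u_c$, the function $F(y)\equiv V(u_c+y)-V(u_c)$ is odd, and $F''<0$ on $(0,\infty)$.
\end{itemize}
Put $T_c\equiv1/F'(0)$ and $\tau_c\equiv T_c/2$. For functions of $s\in\R$ we write
\[
Sf(s)=f(s+1),\qquad \nabla f=Sf-f,\qquad Kf(s)=\int_s^{s+1}f(r)\,dr .
\]

A \emph{traveling wave} with time lag $T>0$ is a solution of the form
\[
x_n(t)=n(u_c+q)+V(u_c)t+T\int_0^{n+t/T}v(r)\,dr ,
\]
where $q$ is a constant. With $s=n+t/T$, its velocity is $V(u_c)+v(s)$ and its headway is $u_c+q+TKv(s)$. The profile obeys
\begin{equation}\label{TW}
cv'+v=F(TKv+q),\qquad c=\tau/T .
\end{equation}
On the circuit we require
\begin{equation}\label{ring}
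v(s+N)=v(s),\qquad T\int_0^Nv\,ds+Nq=L-Nu_c .
\end{equation}

For $T>T_c$, let $p=p(T)$ be the unique positive root of $F(Tp)=p$, and set
\[
h\equiv Tp,\qquad \beta\equiv TF'(h)\in(0,1),\qquad \gamma\equiv TF'(0)>1 .
\]
A \emph{front} is a solution of \eqref{TW} on $\R$ with $c>0$, $q=0$, $v'>0$, $v(0)=0$ and $v(\pm\infty)=\pm p$. It describes vehicles leaving a jam of headway $u_c-h$ for a free flow of headway $u_c+h$. The solution $-v$ describes vehicles entering the jam. Put $B\equiv TF'(TKv)$. A perturbation $e^{\lambda t/T}\phi(s)$ of $x_n$ solves the linearization of \eqref{OV} if and only if
\begin{equation}\label{EV}
\A_\lambda\phi\equiv c(\pa+\lambda)^2\phi+(\pa+\lambda)\phi-B\nabla\phi=0 .
\end{equation}
The exponent $\lambda$ matters only modulo $2\pi i$.

We first describe the fronts.

\begin{theorem}\label{thm:front}
For each $T>T_c$ there is exactly one $c=c(T)$ for which a front exists, and $c(T)$ is analytic. Every front has the following properties.
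\begin{itemize}
\item[(i)] $2c\beta<1<2c\gamma$. Equivalently, $2\tau V'(u_c\pm h)<1<2\tau V'(u_c)$ for $\tau=Tc$.
\item[(ii)] If $\re\lambda\ge0$ and $\lambda\notin2\pi i\mathbb Z$, then \eqref{EV} has no nonzero bounded solution.
\end{itemize}
\end{theorem}

Given a front $v$ and $0<\ell<N$, we define an $N$-periodic function with one free and one congested region by
\begin{equation}\label{glue}
\bar v(s)\equiv-p+\sum_{k\in\mathbb Z}\bigl[v(s-kN)-v(s-\ell-kN)\bigr].
\end{equation}
Our main result is the following. Stability refers to the periodic orbit traced by the headways and velocities, with $N$ and $L$ fixed.

\begin{theorem}\label{thm:main}
For every $\tau>\tau_c$ there is a front, with lag $T_*$ and $T_*c(T_*)=\tau$, which has the following property. Let $h_*=h(T_*)$ and $\varepsilon>0$. If $N$ is sufficiently large, then for every $L$ with $|L/N-u_c|\le h_*-\varepsilon$ the system \eqref{OV} has a traveling wave $(v_N,T_N,q_N)$ such that:
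\begin{itemize}
\item[(i)] $T_N\to T_*$, $q_N\to0$ and $\|v_N-\bar v\|_{C^1}\to0$ as $N\to\infty$, uniformly in $L$. Here $\ell/N=(h_*+L/N-u_c)/(2h_*)+o(1)$. In particular, the wave contains exactly one jam.
\item[(ii)] The wave is orbitally asymptotically stable.
\item[(iii)] The stability is exponential unless $\tau$ lies in a set which depends only on $V$ and has no accumulation point in $(\tau_c,\infty)$.
\end{itemize}
\end{theorem}

The condition $\tau>\tau_c$ is sharp by Proposition~\ref{prop:sub}. By Theorem~\ref{thm:front}~(i), the interval $(u_c-h_*,u_c+h_*)$ contains the closed interval $\{2\tau V'\ge1\}$. Thus every density at which the uniform flow is unstable carries a stable jam on long circuits. On both sides of that range, a stable jam coexists with a stable uniform flow. This is the bistability behind the hysteresis seen in simulations.

Finally, we confirm the selection law of \cite{KS}.

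\begin{theorem}\label{thm:KS}
Assume $V'''(u_c)\ne0$. As $\tau\downarrow\tau_c$, every front with $Tc(T)=\tau$ satisfies
\[
h^2=(5+o(1))\,\frac{V'(u_c)}{|V'''(u_c)|}\Bigl(\frac{\tau}{\tau_c}-1\Bigr).
\]
\end{theorem}

Equation \eqref{TW} has the form of the profile equation of a bistable neural field, and our construction of fronts uses shooting and sliding ideas familiar from such problems (see \cite{EM,Chen}). The dynamics of \eqref{OV}, however, has no comparison principle for $\tau>\tau_c$. The main step is to show that the eigenvalue problem of a monotone front, cut off to a finite interval, has only real multipliers. The argument is in the spirit of oscillation theory \cite{GK,MPS}. It does not follow from that theory, because the relevant second order operator need only be disconjugate on intervals of length one. The passage from fronts to long periodic waves follows a known strategy \cite{Gardner,SS}, with the extra difficulty that weakly damped density waves circulate on the circuit. We show that a front attenuates the longest of these waves exactly when $(Tc(T))'>0$.

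The paper is organized as follows. Section~\ref{sec:pre} collects basic facts. Section~\ref{sec:ex} constructs the fronts. Section~\ref{sec:c} proves Theorem~\ref{thm:front}~(i) and Theorem~\ref{thm:KS}, and Section~\ref{sec:spec} proves Theorem~\ref{thm:front}~(ii). Sections~\ref{sec:per} and~\ref{sec:stab} prove Theorem~\ref{thm:main}. Section~\ref{sec:dis} lists the remaining questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic properties of \eqref{OV}}

The following elementary fact is included to show that the range of $\tau$ in Theorem~\ref{thm:main} cannot be enlarged.

\begin{proposition}\label{prop:sub}
If $\tau\le\tau_c$, then the headways of every solution of \eqref{OV} converge to $L/N$.
\end{proposition}

\begin{proof}
The variables $y_n=x_{n+1}-x_n-u_c$ satisfy $F(y_{n+1})=F(y_n)+\tau\ddot y_n+\dot y_n$. Squaring and summing gives
\[
\frac d{dt}\sum_n\Bigl[\tau(\dot y_n+F(y_n))^2+2\int_0^{y_n}F(1-\tau F')\,dy\Bigr]
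=-\sum_n\bigl[\tau^2\ddot y_n^2+(1-2\tau F'(y_n))\dot y_n^2\bigr].
\]
The sum on the left is coercive. By LaSalle's principle, the limit set consists of bounded solutions with $\ddot y_n=0$. These have $\dot y_n=0$, and hence $y_{n+1}=y_n$.
\end{proof}

\subsection{Useful lemmas}

For $c>0$ and $0<\theta<1$, put $\M_\theta\equiv c\pa+1-\theta K$. Its symbol is $\chi_\theta(\mu)=1+c\mu-\theta\hat K(\mu)$, where $\hat K(\mu)=(e^\mu-1)/\mu$. Let $e_c(s)=c^{-1}e^{-s/c}1_{s>0}$ be the kernel of $(c\pa+1)^{-1}$.

\begin{lemma}\label{lem:M}
\begin{itemize}
\item[(i)] On bounded functions, $\M_\theta^{-1}$ is the convolution with a positive, bounded, exponentially decaying kernel.
\item[(ii)] In $\{\re\mu\le0\}$, the function $\chi_\theta$ has exactly one zero $-m$. It is simple, and $0<cm<1$. Moreover $\M_\theta=(c-\mathcal Q)(\pa+m)$, where
\[
\mathcal Qf(s)=\theta\int_0^1\frac{1-e^{-m(1-r)}}{m}f(s+r)\,dr
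\]
has total mass less than $c$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel in (i) is $\sum_{k\ge0}\theta^k e_c*(Ke_c)^{*k}$. The series converges with the weight $e^{\kappa|s|}$ for small $\kappa>0$. Since $\chi_\theta(-1/c)<0<\chi_\theta(0)$, there is a zero $-m\in(-1/c,0)$. Integration by parts gives the factorization. The mass of $\mathcal Q$ is therefore $c-\chi_\theta(0)/m<c$, and so the symbol of $c-\mathcal Q$ has no zero with $\re\mu\le0$.
\end{proof}

\begin{lemma}\label{lem:P}
Let $P(\mu)=c\mu^2+\mu+\beta$ with $2c\beta<1$. If $\re\mu\ge0$, then $|P(\mu)|\ge P(\re\mu)$, with equality only for real $\mu$.
\end{lemma}

\begin{proof}
We have $|P(\eta+ik)|^2=P(\eta)^2+(1-2c\beta+2c\eta+2c^2\eta^2)k^2+c^2k^4$.
\end{proof}

For a front $v$ we use the notation
\[
w\equiv v',\qquad U\equiv TKv,\qquad b\equiv B-\beta,\qquad \M\equiv c\pa+1-BK,\qquad\langle f,g\rangle\equiv\int_\R fg\,ds .
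\]
Then $\M w=0$ and $\A_0=\M\pa$. Since $|U|<h$, assumption (A2) gives $b>0$.

\begin{lemma}\label{lem:Fred}
The functions $w$ and $b$ decay exponentially. The kernel of $\M:C_b^1(\R)\to C_b(\R)$ is spanned by $w$. Its range is $\{f\mid\langle\Psi,f\rangle=0\}$ for some positive, exponentially decaying function $\Psi$.
\end{lemma}

\begin{proof}
Fix $\theta\in(\beta,1)$. Then $\M_\theta w=(B-\theta)Kw$ is bounded, and it is negative outside a compact set. Lemma~\ref{lem:M}~(i) gives the decay of $w$, and hence that of $b$.

Write $\M=(I-\mathcal T)\M_\beta$ with $\mathcal T=bK\M_\beta^{-1}$. The operator $\mathcal T$ has a positive kernel. It is compact on $L^2$ and on $C_b$, and it maps both spaces to exponentially decaying continuous functions. By Jentzsch's theorem \cite[Section V.6]{Schaefer}, its spectral radius on $L^2$ is a simple eigenvalue of $\mathcal T$ and of $\mathcal T^*$, with positive eigenfunctions. Let $\Psi$ be that of $\mathcal T^*$. Its equation shows that it decays exponentially. Since $\mathcal T$ fixes the positive function $bKw$, pairing with $\Psi$ shows that the spectral radius is $1$. The Fredholm alternative completes the proof.
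\end{proof}

\section{Existence of front solutions}\label{sec:ex}

\begin{proposition}\label{prop:ex}
For each $T>T_c$ a front exists for exactly one value $c=c(T)$. Each front belongs to a local family of fronts which is analytic in $T$ with values in $C_b^1(\R)$, and along which $w$ and $b$ decay at a uniform exponential rate. The function $c(T)$ is analytic.
\end{proposition}

\begin{proof}
\emph{Existence.} In the variable $-s$, equation \eqref{TW} with $q=0$ is a retarded equation. By Lemma~\ref{lem:M}~(ii) with $\theta=\beta$, the equilibrium $p$ is hyperbolic and has a one-dimensional unstable manifold \cite[Chapter 10]{HVL}. This gives a solution, depending continuously on $c$, with $p-v\sim e^{-ms}$ and $v'\sim me^{-ms}$ as $s\to\infty$, locally uniformly in $c$. We follow it to the left while $v'>0$ and $v>-p$. There are three possibilities.
\begin{itemize}
\item[(I)] It reaches $-p$ at a finite point. There $cv'=F(TKv)+p>0$.
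\item[(II)] $v'$ vanishes at a finite point with $v>-p$. There $cv''=TF'(TKv)\nabla v>0$.
\item[(III)] $v'>0$ on $\R$, and $v(-\infty)\in\{-p,0\}$.
\end{itemize}
Cases (I) and (II) therefore occur on open sets of $c$.

Let $c<1/(4\gamma)$ and $y=p-v$, so that $cy'+y\le\gamma Ky$. Since $\chi_\beta(-1/(2c))>0$, we have $y'<-y/(2c)$ for large $s$. If this inequality holds on $(s,\infty)$, then $Ky(s)\le2cy(s)$, and so it also holds at $s$. Hence it holds everywhere, and (I) occurs. On the other hand, in case (I) we have $v'\le2p/c$. At the point where $v=-p/2$ this gives
\[
0<cv'\le F\bigl(T(-p/2+2p/c)\bigr)+p/2,
\]
which is false for large $c$.

Now let $c$ be the supremum of the values of type (I). It is of type (III). Suppose that $v(-\infty)=0$. Then
\[
cv'>Kv-v=\int_0^1(1-r)v'(\cdot+r)\,dr,
\]
and integration over $\R$ gives $c>1/2$. Take solutions $v_j$ of type (I) with $c_j\to c$, and let $v_j(s_j)=-p/2$ on their monotone part. Then $s_j\to-\infty$. A subsequence of $v_j(s_j+\cdot)$ converges on $[0,\infty)$ to a nondecreasing solution $\tilde v\le0$ with $\tilde v(0)=-p/2$ and $\tilde v(\infty)=0$. It satisfies $c\tilde v'\le K\tilde v-\tilde v$, and integration over $[0,\infty)$ gives $c\le1/2$. This contradiction shows that $v(-\infty)=-p$. A translate of $v$ is a front.

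\emph{Uniqueness of $c$.} Let $v_1,v_2$ be fronts with $c_1<c_2$. For small $d>0$, translate $v_1$ so that $\max(v_2-v_1)=d$. At a maximum point $s$ we have $v_1'=v_2'$, and hence
\[
(c_2-c_1)v_2'(s)+d\le F(TKv_2(s))-F(TKv_2(s)-Td).
\]
As $d\to0$, this forces $v_2'(s)\to0$, so that $|s|\to\infty$. The right-hand side is then $(\beta+o(1))d$, which is impossible.

\emph{Continuation.} By Lemma~\ref{lem:Fred} and $\langle\Psi,w\rangle>0$, the map $(v,c)\mapsto(cv'+v-F(TKv),v(0))$ has an invertible derivative at a front. The implicit function theorem gives an analytic family of solutions. Choose $\theta<1$ and $R$ such that, along this family, $B\le\theta$ outside $[-R,R]$ and $w>0$ on $[-R,R+1]$. Put $a=\max(0,-\inf w)$. From $w=e_c*(BKw)$ we get $a\le\theta a$, so $w\ge0$. For small $\theta'>0$ the function $\M_{\theta'}w$ is then nonnegative and nonzero, so $w>0$. Thus the family consists of fronts. The decay estimate in Lemma~\ref{lem:Fred} is uniform along it.
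\end{proof}

\section{Behavior of $c(T)$}\label{sec:c}

Let $\rho(y)\equiv\langle w,w(\cdot+y)\rangle$. Since $F$ is odd, we have $\langle F(U),U'\rangle=0$, that is, $\langle cw+v,Kw\rangle=0$. The function $y\mapsto\langle v,w(\cdot+y)\rangle$ vanishes at $0$ and has derivative $-\rho$. Hence
\begin{equation}\label{bal}
c\int_0^1\rho\,dy=\int_0^1(1-y)\rho\,dy,\qquad\text{or equivalently}\qquad 2c\langle w,Kw\rangle=\|Kw\|_{L^2}^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:front} (i)]
From $\M w=0$ we get $\|w\|_{L^2}^2=\langle w,BKw\rangle<\gamma\langle w,Kw\rangle$. The Cauchy--Schwarz inequality and \eqref{bal} then give $2c\gamma>1$.

Suppose that $2c\beta\ge1$, and put $\theta=1/(2c)\le\beta$. Let $m$ be as in Lemma~\ref{lem:M} for this $\theta$, and let $x=cm\in(0,1)$. The equation $\chi_\theta(-m)=0$ reads
\[
m=m(x)\equiv-\log(1-2x+2x^2).
\]

\emph{Step 1: $x<x_0\equiv1-1/\sqrt2$.} Since $\M_\theta w=(B-\theta)Kw>0$, Lemma~\ref{lem:M}~(ii) gives $w'+mw\ge0$. Thus $e^{my}\rho(y)$ is nondecreasing. By \eqref{bal}, $1-c$ is the mean of $y\in[0,1]$ with respect to the weight $\rho$. It is therefore at least the mean with respect to $e^{-my}$, which is
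\[
\frac1m-\frac1{e^m-1}\ge\frac12-\frac m{12}.
\]
Hence $g(x)\equiv x-m/2-m^2/12\le0$. Now $x_0>0.292$ and $m(x_0)=-\log(2-\sqrt2)<0.535$, so $g(x_0)>0$. On $[x_0,1)$ the concave function $m$ satisfies $0<m\le\log2$ and $m'\le m'(x_0)=\sqrt2$. This gives $g'>0$ there, and so $x<x_0$.

\emph{Step 2: a step response.} Let $H=(1-\theta)\M_\theta^{-1}K\sgn$. The function $f=(\pa+m)(H-1)$ solves
\[
(c-\mathcal Q)f=(1-\theta)K(\sgn-1),
\]
so it vanishes for $s\ge0$. Hence $H=1-\alpha e^{-ms}$ on $[0,\infty)$ with $\alpha=-\int e^{ms}f\,ds$. Integrating the equation for $f$ against $e^{ms}$, we find
\[
\alpha=\frac{2(1-\theta)\hat K(-m)}{m\chi_\theta'(-m)}=\frac{4c(2c-1)(1-x)}{2x^2-(2c-1)(1-2x)},
\]
where both denominators are positive. Thus $\alpha\ge2c$ if and only if $(2c-1)(3-4x)\ge2x^2$. Since $c=x/m$, this is equivalent to
\[
\varphi(x)\equiv\frac{2x(3-4x)}{3-4x+2x^2}-m(x)\ge0 .
\]
We have $\varphi(0)=0$ and
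\[
\varphi'(x)=\frac{8x^3(1-4x+2x^2)}{(3-4x+2x^2)^2(1-2x+2x^2)}>0\quad\text{on }(0,x_0).
\]
Therefore $\alpha\ge2c$.

\emph{Step 3: $H(s)+H(-s)<0$ for $s\ne0$.} Put $D(s)=H(s)-\sgn(s)(1-\alpha e^{-m|s|})$. Then $D=0$ for $s>0$, and $D(s)=H(s)+H(-s)$ for $s<0$. For $s<0$, direct calculation gives
\[
\M_\theta D=2(1+s)_+-\frac\alpha{2x}\Bigl[(1+2x+2x^2)e^{ms}-e^{-m|1+s|}\Bigr].
\]
Since $(1+2x+2x^2)e^{-m}=1+4x^4>1$, the bracket exceeds $e^{m(1+s)}-e^{-m|1+s|}\ge2m(1+s)_+$. By Step 2, $\M_\theta D<0$ for $s<0$. Hence $D<\theta\,e_c*KD\le\theta\sup D$ for $s<0$. This forces $\sup D=0$, and then $D<0$ for $s<0$.

\emph{Step 4.} The function $G=F(U)-\theta U/T=\M_\theta v$ has $G'>0$ and opposite limits at $\pm\infty$. Hence $G=\frac12\sgn*G'$, and $U=TK\M_\theta^{-1}G$ is a positive multiple of $H*G'$. Step 3 now gives $\langle U,G'\rangle<0$. However,
\[
\langle U,G'\rangle=\int_{-h}^hy\,\bigl(F'(y)-\theta/T\bigr)\,dy=0 .
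\]
This contradiction proves $2c\beta<1$.
\end{proof}

We next study the relaxation time of a front, $\hat\tau(T)\equiv Tc(T)$.

\begin{lemma}\label{lem:tau}
We have $\hat\tau>\tau_c$. Moreover $\hat\tau\to\tau_c$ as $T\downarrow T_c$, and $\hat\tau\to\infty$ as $T\to\infty$. At every front,
\begin{equation}\label{slope}
\hat\tau'(T)\langle\Psi,w\rangle=\langle\Psi,B\,Sv\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:front}~(i) says that $\tau_c<\hat\tau<1/(2F'(h))$, and $h\to0$ as $T\downarrow T_c$. Next, $cU'+U=TKF(U)\ge TF(U)$ and $U'=T\nabla v<2Tp$. For large $T$ there is a point where $U=1$. At this point we obtain $2\hat\tau\sup F\ge TF(1)-1$.

Differentiation of \eqref{TW} along the family gives $T\M\pa_Tv+Tc'(T)w=BKv$. We also have $\M(sw)=cw-B(Sv-Kv)$. Pairing both identities with $\Psi$ yields \eqref{slope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
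By Lemma~\ref{lem:tau}, $\delta\equiv\sqrt{\gamma-1}\to0$. Taylor expansion gives $h^2\sim6\delta^2F'(0)/|F'''(0)|$ and $1-\beta\sim2\delta^2$. Hence $b=O(\delta^2)$, and $2c-1=O(\delta^2)$ by Theorem~\ref{thm:front}~(i).

After a translation, write $v(s)=p\,u_\delta(\delta s)$ with $u_\delta(0)=1/2$. Divide the equation $cv'+v-Kv=F(TKv)-Kv$ by $p\delta^2$. We see that any pointwise subsequential limit $u$ of the monotone functions $u_\delta$ solves $-u''/6=u-u^3$ in distributions. Thus $u$ is the translate of $\tanh(\sqrt3\,\cdot)$ with $u(0)=1/2$. The Fourier transforms $\omega_\delta$ of $u_\delta'$ are bounded by $2$ and converge pointwise to that of $u'$.

We have $\M_\beta w=bKw$ and $\re\chi_\beta(ik)\ge1-|\sin k/k|$. These give
\[
\int\min(k^2,\delta^{-2})^2|\omega_\delta|^2\,dk\le C\int|\omega_\delta|^2\,dk .
\]
Together with $|\omega_\delta|\le2$, this shows that both integrals are bounded. It also shows that the functions $(1+\min(k^2,\delta^{-2}))|\omega_\delta|^2$ have uniformly small tails as $\delta\to0$. In Fourier variables, \eqref{bal} reads
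\[
(2c-1)\int\frac{\sin\delta k}{\delta k}|\omega_\delta|^2dk
=\int\Bigl[\frac{2(1-\cos\delta k)}{(\delta k)^2}-\frac{\sin\delta k}{\delta k}\Bigr]|\omega_\delta|^2dk .
\]
Therefore $(2c-1)/\delta^2\to\frac1{12}\|u''\|_{L^2}^2/\|u'\|_{L^2}^2=1/5$. It follows that $\tau/\tau_c-1=2c\gamma-1\sim6\delta^2/5$, which proves the theorem.
\end{proof}

\section{Spectral stability of front solutions}\label{sec:spec}

With $\xi=e^{\lambda s}\phi$ and $z=e^{-\lambda}$, equation \eqref{EV} becomes
\begin{equation}\label{EVz}
c\xi''+\xi'=B\,(zS\xi-\xi).
\end{equation}
At $z=1$ it has the solutions $1$ and $v$. The next proposition uses only this fact and the signs $B>0$ and $v'>0$.

\begin{proposition}\label{prop:real}
Let $R$ be a positive integer and $z\in\mathbb C$. Suppose that $\xi\in C^1([-R,R+1])$ solves \eqref{EVz} on $(-R,R)$, equals a nonzero linear combination of $1$ and $v$ on $[R,R+1]$, and satisfies $\xi(-R)=\xi'(-R)=0$. Then $z\in[1,\infty)$.
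\end{proposition}

\subsection{A discrete problem}

Fix an integer $M\ge3$, a strictly increasing sequence $(t_j)_{j\in\mathbb Z}$, and numbers $k_j>0$. For a sequence $u$, put $u_j'=(u_j-u_{j-1})/(t_j-t_{j-1})$. In this subsection, a \emph{solution} is a sequence which is an affine function of $t_j$ for $j\le0$ and satisfies
\begin{equation}\label{rec}
u'_{j+1}-u'_j=k_j\bigl[zu_{j-M}-u_j+(t_j-t_{j-M})u_j'\bigr]\qquad(j\ge0).
\end{equation}
This recurrence can be rewritten as
\[
(\mathcal Lu)_j\equiv u_{j+1}-A_ju_j+P_ju_{j-1}=zQ_ju_{j-M},
\]
where the coefficients are real and independent of $z$, and $P_j,Q_j>0$. Every affine function $g$ of $t_j$ satisfies
\begin{equation}\label{aff}
(\mathcal Lg)_j=Q_jg_{j-M}\qquad(j\in\mathbb Z).
\end{equation}
Let $X,Y$ be the solutions with $X_j=1$ and $Y_j=t_j$ for $j\le0$. Define real polynomials in $z$ by $W_{i,j}=X_iY_j-X_jY_i$ and $W_j=W_{j-1,j}$. Then $W_{i,j}(1)=t_j-t_i$, and for $j\ge0$,
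\begin{equation}\label{Wrec}
W_{j+1}=P_jW_j-zQ_jW_{j-M,j},\qquad
W_{i,j+1}=A_jW_{i,j}-P_jW_{i,j-1}-zQ_jW_{j-M,i}.
\end{equation}

\begin{lemma}\label{lem:pos}
Let $z>0$, and let $u$ be a nonzero real solution. There are no indices $i_0<i_1<i_2<i_3\le i_0+M$ with $u_{i_0},u_{i_2}\le0\le u_{i_1},u_{i_3}$.
\end{lemma}

\begin{proof}
We first make an observation. Suppose that $i<r<l\le i+M$ and $u_i,u_l\le0\le u_r$. Then there is $j\in(i,l)$ with $u_j\ge0\ge u_{j-M}$. To see this, put $g_j=t_j-t_i$, and let $\theta=\max_{i<j<l}u_j/g_j\ge0$ be attained at $j$. The sequence $\theta g-u$ is nonnegative on $[i,l]$ and vanishes at $j$. Hence
\[
(\mathcal Lu)_j\le\theta(\mathcal Lg)_j=\theta Q_j(t_{j-M}-t_i)\le0 .
\]
The left-hand side is a positive multiple of $u_{j-M}$, by the recurrence if $j\ge0$ and by \eqref{aff} if $j<0$. This proves the observation.

Now suppose that indices as in the lemma exist. The observation for $u$ and $(i_0,i_1,i_2)$ gives an index $j_1\in(i_0,i_2)$. The observation for $-u$ and $(j_1,i_2,i_3)$ gives an index $j_2\in(j_1,i_3)$. Then
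\[
j_1-M<j_2-M<i_0<j_1
\]
is a quadruple of the same kind, and its last index is smaller than $i_3$. By iteration we obtain such a quadruple among the negative indices. This is impossible for a nonzero affine function.
\end{proof}

\begin{lemma}\label{lem:neg}
For $j-M\le i<j$, the ratio $W_{i,j}/W_j$ is positive and bounded on $z\le0$.
\end{lemma}

\begin{proof}
Let $z\le0$. We show by induction on $j$ that, for every $i$, the quantity $W_{i,l}/(t_l-t_i)$ is positive and nondecreasing in $l$ for $i<l\le\min(j,i+M)$. This is clear for $j\le0$. Assume it for some $j\ge0$. Then $W_{j+1}>0$ by \eqref{Wrec}. For $j-M<i<j$, put $g_l=t_l-t_i$ and $C_l=g_lW_{i,l+1}-g_{l+1}W_{i,l}$. By \eqref{aff} and \eqref{Wrec},
\[
C_j=P_jC_{j-1}+|z|Q_jg_jW_{j-M,i}+Q_j(t_i-t_{j-M})W_{i,j}\ge0 .
\]
This completes the induction.

In particular, $0<W_{j-M,i}\le W_{j-M,j}$ for $j-M<i<j$. Then \eqref{Wrec} gives
\[
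\frac{W_{i,j+1}}{W_{j+1}}\le\frac{|A_j|}{P_j}\frac{W_{i,j}}{W_j}+1,
\]
and boundedness follows by another induction.
\end{proof}

\begin{lemma}\label{lem:roots}
All zeros of $W_j$ lie in $(1,\infty)$.
\end{lemma}

\begin{proof}
We first note that $X_j\ge1$ for $z\ge1$. Indeed, if $X$ is convex and nondecreasing as a function of $t$ up to the index $j$, then the bracket in \eqref{rec} is nonnegative. So both properties persist.

Let $\mathcal S$ be the class of rational functions $a_0+\sum_l a_l/(z_l-z)$ with $a_0,a_l\ge0$ and $z_l>1$. We prove the lemma by induction, together with the assertion that $W_{i,j}/W_j\in\mathcal S$ for $j-M\le i<j$. Both statements hold for $j=0$. Assume them for $j$, and consider
\[
\Phi\equiv\frac{W_{j+1}}{W_j}=P_j-Q_j\,z\,\frac{W_{j-M,j}}{W_j}.
\]
Since $z/(z_l-z)=z_l/(z_l-z)-1$, the function $\Phi$ is nonreal off the real axis. It also satisfies $\Phi'<0$ on the real axis away from its poles. As $\Phi(1)>0$, all zeros of $W_{j+1}=\Phi W_j$ lie in $(1,\infty)$.

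Let $z_*$ be one of these zeros. The sequence $u_i=W_{i,j}(z_*)$ is a real solution, which is nonzero because $X_j>0$. It satisfies $u_j=u_{j+1}=0$. Lemma~\ref{lem:pos}, applied to $\pm u$ and the indices $(i,j-1,j,j+1)$, shows that $u_iu_{j-1}>0$ for $j+1-M\le i\le j-2$. In particular $W_j(z_*)=u_{j-1}\ne0$, so $z_*$ is a simple zero of $W_{j+1}$. At $z_*$ we have $(X_{j+1},Y_{j+1})=\theta(X_j,Y_j)$ with $\theta>0$. Hence, for $j+1-M\le i\le j-1$,
\[
\operatorname*{Res}_{z=z_*}\frac{W_{i,j+1}}{W_{j+1}}=\frac{\theta u_i}{\Phi'(z_*)u_{j-1}}<0 .
\]
By Lemma~\ref{lem:neg}, the ratio $W_{i,j+1}/W_{j+1}$ has a finite nonnegative limit at infinity. It therefore belongs to $\mathcal S$. For $i=j$ the ratio equals $1$. This completes the induction.
\end{proof}

\subsection{Proof of spectral stability}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We use $t=-v(s)$ as the independent variable, and put $\sigma(t)=-v(s+1)<t$. Since $cw'+w=B\nabla v$, equation \eqref{EVz} becomes the linear retarded equation
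\[
\xi_{tt}=k(t)\bigl[z\xi(\sigma(t))-\xi(t)+(t-\sigma(t))\xi_t(t)\bigr],\qquad k=\frac B{cw^2}>0 .
\]
Consider the two solutions which equal $1$ and $t$ for $s\ge R$, and let $W(z)$ be their Wronskian with respect to $t$ at $s=-R$. The function $W$ is entire, and $W(1)=1$. The hypotheses of the proposition imply $W(z)=0$.

Put $t_j=-v(R-j/M)$ and $k_j=(t_{j+1}-t_j)k(t_j)$. Then $\sigma(t_j)=t_{j-M}$, and \eqref{rec} is an Euler scheme for the retarded equation. By the discrete Gronwall inequality, for $j=2RM$ we have $W_j/(t_j-t_{j-1})\to W$ as $M\to\infty$, locally uniformly in $z$. Lemma~\ref{lem:roots} and Hurwitz's theorem show that $W$ has no zero outside $[1,\infty)$.
\end{proof}

From now on we write
\[
d(\lambda,\mu)\equiv P(\lambda+\mu)-\beta e^\mu,\qquad\text{so that}\qquad \A_\lambda=d(\lambda,\pa)-b\nabla .
\]
Lemma~\ref{lem:P} applies because of Theorem~\ref{thm:front}~(i). It gives
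\begin{equation}\label{strip}
d(\lambda,\mu)\ne0\quad\text{if}\quad-\re\lambda\le\re\mu\le0\ \text{ and }\ \lambda\notin2\pi i\mathbb Z .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:front} (ii)]
Suppose that $\phi\ne0$ is a bounded solution. Put $\xi=e^{\lambda s}\phi$ and $z_0=e^{-\lambda}$, so that $|z_0|\le1$ and $z_0\ne1$. Statement \eqref{strip} persists in a slightly wider strip, and $b$ decays exponentially. Iterating $\phi=d(\lambda,\pa)^{-1}(b\nabla\phi)$ finitely many times, we find that $\xi$ is bounded and decays exponentially as $s\to-\infty$. Thus $\xi\in H^2_\eta\equiv e^{\eta s}H^2(\R)$ for small $\eta>0$. Since $\beta<1$, we may also assume that $r\equiv P(\eta)/(\beta e^\eta)>1$.

For a function $\zeta(s)$ with $\|\zeta\|_\infty<r$, the operator $P(\pa)-\beta\zeta S:H^2_\eta\to L^2_\eta$ is invertible by Lemma~\ref{lem:P} and a Neumann series. The equation $c\xi''+\xi'=B(\zeta S\xi-\xi)$ is therefore equivalent to $(I+\mathcal K[\zeta])\xi=0$, where
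\[
\mathcal K[\zeta]=(P(\pa)-\beta\zeta S)^{-1}\,b\,(1-\zeta S)
\]
is compact on $H^2_\eta$. For $\zeta=0$ the equation is an ordinary differential equation whose nonzero solutions are unbounded as $s\to-\infty$. So $I+\mathcal K[0]$ is invertible. By the analytic Fredholm theorem, there is a closed disc $\mathcal D\subset\{|z|<r\}\setminus[1,\infty)$, centered at $z_0$, such that $I+\mathcal K[z]$ is invertible on $\pa\mathcal D$.

Let $\zeta_R$ equal $0$ for $s<-R$, $z$ for $|s|\le R$, and $1$ for $s>R$. As $R\to\infty$, multiplication by $\zeta_R$ converges strongly to multiplication by $z$. Since $b$ and $bS$ are compact from $H^2_\eta$ to $L^2_\eta$, we have $\mathcal K[\zeta_R]\to\mathcal K[z]$ in norm, uniformly on $\mathcal D$. Suppose that $I+\mathcal K[\zeta_R]$ were invertible on all of $\mathcal D$ for arbitrarily large $R$. The maximum principle would then bound the inverses at $z_0$, which contradicts $(I+\mathcal K[z_0])\xi=0$. Hence, for each large integer $R$, there are $z\in\mathcal D$ and a nonzero $\xi_R\in H^2_\eta$ solving the equation with $\zeta=\zeta_R$.

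As in the case $\zeta=0$, we have $\xi_R=0$ for $s\le-R$. Let $\xi_*$ be the linear combination of $1$ and $v$ with the same value and derivative as $\xi_R$ at $s=R$. Then $g=(\xi_R-\xi_*)1_{s>R}$ belongs to $H^2_\eta$ and satisfies
\[
(P(\pa)-\beta1_{s>R}S)g=1_{s>R}\,b\nabla g .
\]
Since $b$ is small on $(R,\infty)$, we get $g=0$. If $\xi_*=0$, then solving to the left gives $\xi_R=0$. So $\xi_*\ne0$, and Proposition~\ref{prop:real} gives $z\in[1,\infty)$. This contradicts $z\in\mathcal D$.
\end{proof}

\section{Existence of periodic traveling wave solutions}\label{sec:per}

Fix $\tau>\tau_c$. By Lemma~\ref{lem:tau}, the analytic function $\hat\tau-\tau$ changes sign from negative to positive at some $T_*$. We fix a front with this lag. Given $\varepsilon>0$, choose a compact interval $\mathcal I$ with $T_*$ in its interior such that the family of Proposition~\ref{prop:ex} is defined on $\mathcal I$ and
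\begin{equation}\label{I}
\hat\tau'>0\ \text{ on }\ \mathcal I\setminus\{T_*\},\qquad h(T)\ge h_*-\varepsilon/2\ \text{ on }\ \mathcal I .
\end{equation}
For $T\in\mathcal I$, define $\bar v$ by \eqref{glue} with $\ell=N(h+L/N-u_c)/(2h)$. Then \eqref{ring} holds for $\bar v$ and $q=0$, and both $\ell$ and $N-\ell$ are at least a fixed multiple of $N$. We write $O(\epsilon_N)$ for quantities which are exponentially small in $N$, uniformly in $L$ and $T\in\mathcal I$. On $N$-periodic $C^1$ functions $u$, consider
\[
\mathcal G(u,c,q;T)=\Bigl(cu'+u-F(TKu+q),\ \ u(0),\ \ T\int_0^Nu\,ds+Nq-L+Nu_c\Bigr).
\]

\begin{proposition}\label{prop:per}
For large $N$ and $T\in\mathcal I$, the equation $\mathcal G=0$ has a solution
\[
(v_N,c_N,q_N)=(\bar v,c(T),0)+O(\epsilon_N)
\]
which is analytic in $T$. The derivative $D_{(u,c,q)}\mathcal G$ is invertible at this solution.
\end{proposition}

\begin{proof}
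Put $\bar B=TF'(TK\bar v)$. At $(\bar v,c(T),0)$, the first component of the derivative in the direction $(Z,\tilde c,\tilde q)$ is
\[
g=cZ'+Z-\bar BKZ+\tilde c\,\bar v'-\tilde q\,\bar B/T .
\]
We claim that, for large $N$,
\begin{equation}\label{apriori}
\|Z\|_{C^1}+|\tilde c|+|\tilde q|\le C\bigl(\|g\|_\infty+|Z(0)|+|Z(\ell)|\bigr).
\end{equation}
Otherwise there is a sequence with $N\to\infty$ along which the left-hand side is $1$ while $g$, $Z(0)$ and $Z(\ell)$ tend to $0$. We may assume that $T,\tilde c,\tilde q$ converge, and that $Z$ and $Z(\ell+\cdot)$ converge locally uniformly to $Z_+$ and $Z_-$. The limits satisfy
\[
\M Z_\pm\pm\tilde c\,w-\tilde q\,B/T=0,\qquad Z_\pm(0)=0 .
\]
Pairing with $\Psi$ gives $\tilde c=\tilde q=0$, and then $Z_\pm=0$ by Lemma~\ref{lem:Fred}. Hence $(\bar B-\beta)KZ\to0$ uniformly. Thus $\M_\beta Z\to0$ uniformly, and $\|Z\|_{C^1}\to0$. This contradiction proves \eqref{apriori}.

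For $Z_0=\sum_kw(\cdot-\ell-kN)$ and $\tilde c=\tilde q=0$, both $g$ and $Z_0(0)$ are $O(\epsilon_N)$. Moreover $Z_0(\ell)\ge w(0)$ and $T\int_0^NZ_0\,ds=2h$. Write a general $Z$ as $Z_1+aZ_0$ with $Z_1(\ell)=0$. We estimate $(Z_1,\tilde c,\tilde q)$ by \eqref{apriori}, and $a$ by the third component of the derivative. The derivative has Fredholm index zero, so it has an inverse of norm $O(N)$.

Now $\mathcal G(\bar v,c(T),0;T)=O(\epsilon_N)$, and the second derivatives of $\mathcal G$ in $(u,c,q)$ are bounded independently of $N$. The contraction principle gives a nondegenerate solution at distance $O(\epsilon_N)$, which is unique within distance $N^{-2}$. It is analytic in $T$ by the implicit function theorem.
\end{proof}

This solution is a traveling wave of \eqref{OV} for the relaxation time
\begin{equation}\label{tauN}
\tau_N(T)\equiv Tc_N=\hat\tau(T)+O(\epsilon_N).
\end{equation}

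\section{Stability of periodic traveling wave solutions}\label{sec:stab}

We measure time in units of $T$ and put $B_N=TF'(TKv_N+q_N)$. The linearization of \eqref{OV} at the wave is
\[
c_N\ddot\xi_n+\dot\xi_n=B_N(n+t)(\xi_{n+1}-\xi_n),\qquad\xi_{n+N}=\xi_n .
\]
The map $(\mathcal P\xi)_n(t)=\xi_{n-1}(t+1)$ acts on its $2N$-dimensional solution space, and $\mathcal P^N$ is the monodromy map. The eigenvectors of $\mathcal P$ with eigenvalue $e^\lambda$ are the solutions $e^{\lambda t}\phi(n+t)$ with $\phi$ of period $N$. They are characterized by $\A^N_\lambda\phi=0$, where $\A_\lambda^N$ is the operator \eqref{EV} formed with $c_N$ and $B_N$. The functions $\phi=1$ and $\phi=v_N$ give the eigenvalue $1$ twice. We call the remaining $2N-2$ eigenvalues \emph{nontrivial}.

\begin{proposition}\label{prop:mult}
For large $N$ and all $T\in\mathcal I$, at most one nontrivial eigenvalue, counted with algebraic multiplicity, lies outside the open unit disc. If there is one, it lies in $[1,\infty)$. If $\mathcal I'\subset\mathcal I$ is a compact interval on which $\hat\tau'>0$, then for large $N$ and $T\in\mathcal I'$ there is none.
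\end{proposition}

\subsection{Proof of Proposition~\ref{prop:mult}}

\emph{Step 1: only small $\lambda$ matter.} The norm of $\mathcal P$, with respect to the supremum norm of the initial data, is bounded independently of $N$. It is therefore enough to consider $0\le\re\lambda\le C$ and $|\im\lambda|\le\pi$. Suppose that such exponents converge to $\lambda\ne0$ along a sequence $N\to\infty$, with $T$ convergent. Normalize the eigenfunctions by $\|\phi\|_\infty=1$. They are bounded in $C^2$. Since $F'$ is even, both $B_N$ and $B_N(\ell+\cdot)$ converge locally to $B$. By Theorem~\ref{thm:front}~(ii), $\phi$ and $\phi(\ell+\cdot)$ tend to zero locally uniformly. Hence $d(\lambda,\pa)\phi\to0$ uniformly. By \eqref{strip}, $d(\lambda,\pa)$ has a bounded inverse on $L^\infty$, which is a contradiction. So we may restrict attention to a disc $|\lambda|\le r_0$, with $r_0$ as small as we wish.

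\emph{Step 2: a single front.} We have $d(0,\mu)=\mu\chi_\beta(\mu)$. Hence $d(\lambda,\cdot)$ has a simple zero
\begin{equation}\label{nu}
\nu(\lambda)=-\frac\lambda{1-\beta}+\frac{\beta(1-2c\beta)}{2(1-\beta)^3}\lambda^2+O(\lambda^3).
\end{equation}
Accordingly $d(\lambda,\pa)=\mathcal N_\lambda(\pa-\nu)$, where
\[
\mathcal N_\lambda f=cf'+(1+c\nu+2c\lambda)f-\beta\int_0^1e^{\nu(1-r)}f(\cdot+r)\,dr .
\]
Let $E=e^{-\kappa|s|}L^\infty(\R)$, with $\kappa>0$ small and $r_0\ll\kappa$. As a small perturbation of $\M_\beta$, the operator $\mathcal N_\lambda$ has a bounded inverse on $L^\infty$ and on $E$. For $f\in E$ and $\omega=\mathcal N_\lambda^{-1}f$, put
\[
G_\lambda f(s)=\int_{-\infty}^se^{\nu(s-r)}\omega(r)\,dr,\qquad J_\lambda f=\int_\R e^{-\nu r}\omega(r)\,dr .
\]
Given $a^-,a^+\in\mathbb C$, we seek $(f,\sigma)\in E\times\mathbb C$ such that
\begin{equation}\label{border}
f-b\nabla(G_\lambda f+a^-e^{\nu s})+\sigma b=0,\qquad J_\lambda f=a^+-a^- .
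\end{equation}
These equations say that $\phi=G_\lambda f+a^-e^{\nu s}$ solves $\A_\lambda\phi=-\sigma b$ and behaves like $a^\pm e^{\nu s}$ as $s\to\pm\infty$.

At $\lambda=0$ we have $b\nabla G_0=\mathcal T$, which is compact on $E$. By the proof of Lemma~\ref{lem:Fred}, together with $\langle\Psi,b\rangle>0$ and $\int w\,ds>0$, problem \eqref{border} is uniquely solvable at $\lambda=0$. Hence it is uniquely solvable for $|\lambda|\le r_0$, and
\[
\sigma=\sigma_-(\lambda)a^-+\sigma_+(\lambda)a^+
\]
with analytic functions $\sigma_\pm$ which are real for real $\lambda$.

At $\lambda=0$ the solution has $\sigma=0$ and $\phi=\phi_0\equiv[a^-(p-v)+a^+(p+v)]/(2p)$. Differentiation in $\lambda$ at $0$ gives
\[
\M(\pa_\lambda\phi)'+2c\phi_0'+\phi_0=-(\pa_\lambda\sigma)b .
\]
We also have $\M(s\phi_0)'=2c\phi_0'+\phi_0-BS\phi_0$. Both $(\pa_\lambda\phi)'$ and $(s\phi_0)'$ belong to $C_b^1$. Pairing with $\Psi$, we obtain
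\[
\sigma_\pm'(0)=-\frac{\langle\Psi,B(p\pm Sv)\rangle}{2p\langle\Psi,b\rangle}<0 .
\]
Thus $\Theta\equiv\sigma_-/\sigma_+$ is analytic near $0$, and $\Theta(0)>0$. The number $-\Theta$ is the factor by which the front multiplies an incoming wave. By \eqref{slope},
\begin{equation}\label{trans}
\sgn(1-\Theta(0))=\sgn\hat\tau'(T).
\end{equation}

\emph{Step 3: reduction on the circuit.} Let $s_1=0$, $s_2=\ell$, $s_{i+2}=s_i+N$ and $\ell_i=s_{i+1}-s_i$. Put
\[
I_i=[-\ell_{i-1}/2,\ell_i/2),\qquad b_i=(B_N(s_i+\cdot)-\beta)1_{I_i}.
\]
By Proposition~\ref{prop:per}, $\|e^{2\kappa|s|}(b_i-b)\|_\infty=O(\epsilon_N)$ if $\kappa$ is small. We take $r_0$ so small that multiplication by a fixed power of $e^{|\nu|N}$ leaves all errors below exponentially small. We form $\nu,\mathcal N_\lambda,G_\lambda,J_\lambda$ with $c_N$ in place of $c$. Replacing $c_N$ by $c$ in the final equations produces only errors $O(\epsilon_N)$.

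Let $\phi$ be an $N$-periodic solution of $\A^N_\lambda\phi=0$. Define
\[
f_i=b_i\nabla\phi(s_i+\cdot),\quad \omega_i=\mathcal N_\lambda^{-1}f_i,\quad a_i^-=\phi(s_i)-G_\lambda f_i(0),\quad a_i^+=a_i^-+J_\lambda f_i .
\]
These quantities have period $2$ in $i$. The equation for $\phi$ gives $\phi'-\nu\phi=\sum_{j\in\mathbb Z}\omega_j(\cdot-s_j)$, and hence
\begin{equation}\label{rep}
\phi(s_i+s)=G_\lambda f_i(s)+a_i^-e^{\nu s}+\int_0^se^{\nu(s-r)}\sum_{j\ne i}\omega_j(r+s_i-s_j)\,dr .
\end{equation}
Within distance $1$ of $I_i$, the last term is $O(\epsilon_N)(\|f_1\|_E+\|f_2\|_E)$. We insert \eqref{rep} into the definition of $f_i$, and we compare the two expressions for $\phi$ at the midpoint of $[s_i,s_{i+1}]$. For $i=1,2$ this yields
\[
f_i-b\nabla(G_\lambda f_i+a_i^-e^{\nu s})=O(\epsilon_N),\qquad J_\lambda f_i=a_i^+-a_i^-,\qquad a_{i+1}^--e^{\nu\ell_i}a_i^+=O(\epsilon_N).
\]
Each error is a linear operator, analytic in $\lambda$ and of norm $O(\epsilon_N)$, applied to $(f_1,f_2,a_1^-,a_2^-)$.

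Add a term $\sigma_ib$ to the first equation. By Step 2, the first two equations then determine $f_i$ and $\sigma_i$ from $\mathbf a=(a_1^\pm,a_2^\pm)\in\mathbb C^4$. For our solution $\phi$ we have $\sigma_i=0$. Thus
\[
\sigma_-a_i^-+\sigma_+a_i^+=O(\epsilon_N)\mathbf a,\qquad a_{i+1}^--e^{\nu\ell_i}a_i^+=O(\epsilon_N)\mathbf a\qquad(i=1,2).
\]
We write this system as $D_N(\lambda)\mathbf a=0$. The $4\times4$ matrix $D_N$ is analytic in $\lambda$, and
\[
\pm\det D_N=\sigma_+^2-\sigma_-^2e^{N\nu}+O(\epsilon_N).
\]
The map $\phi\mapsto\mathbf a$ is injective by \eqref{rep}.

This reduction also bounds algebraic multiplicities. The space $\ker(\mathcal P-e^{\lambda_0})^k$ consists of the residues at $\lambda_0$ of $(\lambda-\lambda_0)^{-k}e^{\lambda t}\phi_\lambda(n+t)$, where $\phi_\lambda$ is $N$-periodic, is a polynomial in $\lambda$ of degree less than $k$, and solves $\A_\lambda^N\phi_\lambda=0$ modulo $(\lambda-\lambda_0)^k$. Every operation above is linear and analytic in $\lambda$. So this space embeds into the space of solutions of $D_N\mathbf a=0$ modulo $(\lambda-\lambda_0)^k$. By the Smith normal form, the dimension of the latter is at most the order of the zero of $\det D_N$ at $\lambda_0$.

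In particular, $\det D_N$ vanishes at least to second order at $0$. The function $\sigma_+^2$ vanishes exactly to second order there, and nowhere else in the disc. We divide by it and estimate the error by the maximum principle. It follows that the nontrivial eigenvalues with $|\lambda|<r_0$ are, with multiplicity, among the zeros of an analytic function
\[
\mathcal E_N(\lambda)=1-\Theta(\lambda)^2e^{N\nu(\lambda)}+O(\epsilon_N).
\]

\emph{Step 4: the zeros of $\mathcal E_N$.} Let $\re\lambda\ge0$ and $|\lambda|\le r_0$, and put $e(\lambda)=\re\lambda+|\lambda|^2$. Since $2c\beta<1$, expansion \eqref{nu} gives $\re\nu\le-2c_0e(\lambda)$ for some $c_0>0$. Since $\Theta$ has real Taylor coefficients, we have $\log|\Theta(\lambda)/\Theta(0)|\le Ce(\lambda)$. For large $N$ we obtain
\[
|\Theta(\lambda)^2e^{N\nu(\lambda)}|\le\Theta(0)^2\exp(-c_0Ne(\lambda)).
\]
By \eqref{trans}, $\Theta(0)$ is uniformly less than $1$ on $\mathcal I'$. So for $T\in\mathcal I'$ there is no zero with $\re\lambda\ge0$.

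On all of $\mathcal I$ we have $\Theta(0)\le1$ by \eqref{I}. A zero with $\re\lambda\ge0$ therefore has $e(\lambda)=O(\epsilon_N)$ and lies in the disc $|\lambda|\le N^{-2}$. On this disc,
\[
\mathcal E_N'=\frac{N\Theta(0)^2}{1-\beta}\,(1+o(1)).
\]
Hence $\mathcal E_N$ has at most one zero there, and this zero is simple. If it gives an eigenvalue of the real map $\mathcal P$ of modulus at least $1$, then that eigenvalue is real and close to $1$. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{I} and \eqref{tauN}, the analytic function $\tau_N-\tau$ changes sign from negative to positive at some $T_N\in\mathcal I$, and $T_N\to T_*$. The corresponding wave solves \eqref{OV} with the given $\tau$, $N$ and $L$. Proposition~\ref{prop:per} gives (i).

We now work in the space of headways and velocities with total length $L$. Let $\Sigma$ be the section $\{\dot x_0=V(u_c)\}$. The wave with lag $T$ crosses it transversally at a point $Z(T)$, because $v_N(0)=0<v_N'(0)$. For a nearby point $Z\in\Sigma$ and a relaxation time $\vartheta$ near $\tau_N(T)$, follow \eqref{OV} until $\dot x_{-1}=V(u_c)$ at a time near $T$. Then raise all vehicle labels by one. This defines a smooth map $\Pi(Z,\vartheta)\in\Sigma$ whose $N$-th iterate is a Poincar\'e map. The curve $\Xi(T)=(Z(T),\tau_N(T))$ consists of fixed points. The eigenvalues of $D_Z\Pi$ at $\Xi(T)$ are the nontrivial eigenvalues of $\mathcal P$.

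If $\hat\tau'(T_*)>0$, then Proposition~\ref{prop:mult} with $\mathcal I'=\mathcal I$ gives exponential stability. By Lemma~\ref{lem:tau} and analyticity, the critical values of $\hat\tau$ do not accumulate in $(\tau_c,\infty)$. This proves (iii). It remains to prove (ii) without assuming $\hat\tau'(T_*)>0$.

The return time is a smooth function of $(Z,\vartheta)$ and equals $T$ at $\Xi(T)$. Hence $\Xi'(T)\ne0$. We claim that $\Xi'(T)$ spans the kernel of the derivative of $(Z,\vartheta)\mapsto Z-\Pi(Z,\vartheta)$. Given a kernel vector $(\tilde Z,\tilde\vartheta)$, subtract a multiple of $\Xi'(T)$ so that the variation of the return time vanishes. The resulting variations of the velocities and headways are then $N$-periodic functions $\tilde v,\tilde y$ of $n+t/T$. Since $\tilde y'=T\nabla\tilde v$, we have $\tilde y=TK\tilde v+\tilde q$ for a constant $\tilde q$. Thus $(\tilde v,\tilde\vartheta/T,\tilde q)$ lies in the kernel of $D_{(u,c,q)}\mathcal G$. It vanishes by Proposition~\ref{prop:per}, which proves the claim.

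The derivative therefore has full rank, and its vector of signed maximal minors is a nonzero multiple of $\Xi'(T)$. In particular,
\[
\det(I-D_Z\Pi)=j(T)\,\tau_N'(T)\quad\text{at }\Xi(T),
\]
where $j$ is continuous and has no zero on $\mathcal I$. Fix a nondegenerate compact interval $\mathcal I'\subset\mathcal I\setminus\{T_*\}$. On $\mathcal I'$ the determinant is positive by Proposition~\ref{prop:mult}. Moreover $\tau_N'>0$ somewhere in $\mathcal I'$, by \eqref{tauN} and the mean value theorem. Hence $j>0$ on $\mathcal I$. A single eigenvalue in $[1,\infty)$ would make the determinant nonpositive. By Proposition~\ref{prop:mult}, all eigenvalues of $D_Z\Pi$ therefore lie in the open unit disc whenever $\tau_N'(T)>0$. This settles the case $\tau_N'(T_N)>0$.

Suppose finally that $\tau_N'(T_N)=0$. Then $1$ is a simple eigenvalue of $D_Z\Pi$, and all the others lie in the open unit disc. On a parameter-dependent center manifold, $\Pi$ takes the form $x\mapsto x+g(x,\vartheta)$. This manifold contains the curve $\Xi$ near $T_N$. We choose the coordinate $x$ so that $x=T$ on this curve, and then $g(x,\tau_N(x))=0$. At $(T_N,\tau)$ we have $g_x=0$. Since the kernel above is one-dimensional, $g_\vartheta\ne0$ there. For $x\ne T_N$ close to $T_N$ we have $\tau_N'(x)>0$, and therefore $g_x(x,\tau_N(x))<0$. The identity $g_x+g_\vartheta\tau_N'=0$ now gives $g_\vartheta>0$.

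It follows that $g(x,\tau)$ has the sign of $\tau-\tau_N(x)$, which is the sign of $T_N-x$. Thus the fixed point is asymptotically stable on the center manifold. By the reduction principle for maps \cite{Carr}, it is asymptotically stable for $\Pi(\cdot,\tau)$. This proves (ii). \qed

\section{Discussions}\label{sec:dis}

For symmetric sigmoid OV functions, long circuits support a stable jam exactly when $2\tau\max V'>1$. In the limit $N\to\infty$, the density determines the length of the jam we have constructed, but not its headways or its speed.

Several questions remain open. Our stability result is local, and we have not proved that states with several jams are unstable or that they merge. We have not proved that $\hat\tau'>0$ everywhere. This would make $T_*$ unique and remove the exceptional set in Theorem~\ref{thm:main}~(iii). The symmetry of $V$ is used to pair the two fronts and to prove that their end states are stable. Proposition~\ref{prop:real} does not use it and applies to monotone fronts for any smooth $V$ with $V'>0$. Finally, \eqref{OV} does not itself prevent collisions. For large $N$, the headways of our wave are positive when $h_*<u_c$. If $u_c>0$, this holds in particular for $\tau$ near $\tau_c$.

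\end{document}
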